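# DG-quivers with relations: a short proof in the smooth case and a counterexample in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Goodbody's paper [G] asserts that the Grothendieck group of every DG-quiver with relations is free of the expected rank, and that in the smooth case every additive invariant is a sum of copies of its value on the base field. We show that the first assertion is false over every field, using a four-dimensional algebra with zero differential. We then give a short proof of the whole theorem in the smooth case, under a weaker hypothesis on idempotents. The proof filters the diagonal bimodule and requires no prior computation of a Grothendieck group. Without smoothness, we prove that the expected free group is a canonical direct summand of $K_0$.

## 1. Results

Let $k$ be a field. Modules are right DG-modules, and differentials have degree $1$. For a DG-algebra $A$, let $\operatorname{per}A$ be the thick subcategory of the derived category $D(A)$ generated by $A$, and put $K_0(A)=K_0(\operatorname{per}A)$.

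Suppose $A$ is finite-dimensional. Let $J$ be the radical of its underlying algebra, let $J_+=J+dJ$, and let $p\colon A\to A/J_+$ be the projection. We use the following definitions from [G].

- $N_{proj}$ and $N_{sim}$ are the numbers of isomorphism classes of indecomposable summands in $D(A)$ of $A$ and of $A/J_+$, respectively.
- $A$ is *smooth* if it is perfect as a bimodule. It is *regular* if every module with finite-dimensional cohomology is perfect.
- $A$ is a *DG-quiver with relations* if its underlying algebra is $kQ/I$, with $Q$ a finite quiver and $I$ admissible, and $de=0$ for every idempotent $e$.

The main theorem of [G] (Theorem 1.3 and Corollary 5.6) makes two assertions about a DG-quiver with relations $A$.

> **(G1)** $\mathbb Z^{N_{proj}}\cong K_0(A)\xrightarrow{\sim}K_0(A/J_+)\cong\mathbb Z^{N_{sim}}$.
>
> **(G2)** If $A$ is smooth or regular, then $U(A)\cong U(A/J_+)\cong U(k)^{\oplus N_{sim}}$ for every additive invariant $U$.

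**This theorem cannot be proved as stated, because (G1) is false without smoothness.**

**Theorem A.** *Over any field $k$, let*
$$\Lambda=k[x,y]/(x^2,y^2),\qquad |x|=0,\quad |y|=1,\quad d=0 .$$
*Then $\Lambda$ is a DG-quiver with relations with $N_{proj}=N_{sim}=1$, but $K_0(\Lambda)$ surjects onto $\mathbb Z\oplus(k,+)$. In particular, $K_0(\Lambda)$ is not cyclic, and $K_0(\Lambda)\to K_0(\Lambda/J_+)$ is not injective.*

We prove the rest of the theorem under the following hypothesis. It holds for every DG-quiver with relations (see §2.2).

> **(H)** $A$ is finite-dimensional and $A=ke_1\oplus\dots\oplus ke_n\oplus J$, where the $e_i$ are nonzero orthogonal idempotents of degree $0$ with $\sum e_i=1$ and $de_i=0$.

**Theorem B.** *Let $A$ satisfy (H), and put $N=\dim_k A/J_+$.*

1. *If $A$ is smooth or regular, then for every additive invariant $U$,*
$$U(p)\colon U(A)\xrightarrow{\ \sim\ }U(A/J_+)\cong U(k)^{\oplus N}.$$
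2. *In all cases $N_{proj}=N_{sim}=N$, and the composite*
$$\mathbb Z^{N_{proj}}\longrightarrow K_0(A)\xrightarrow{\ K_0(p)\ }K_0(A/J_+)\cong\mathbb Z^{N_{sim}}$$
*is an isomorphism. The first map sends the basis to the classes of the indecomposable summands of $A$.*

Theorem B gives (G2) in full. Taking $U=K_0$, it also gives (G1) whenever $A$ is smooth or regular. The only part of the original theorem it omits is the injectivity of $K_0(p)$ for non-smooth $A$, which Theorem A refutes.

### Previous work

For ordinary quiver algebras of finite global dimension, (G2) goes back to Keller [K, §2.5]. The method of letting Grothendieck classes of bimodules act on invariants is his, and it was made universal by Tabuada [T1]. Tabuada and Van den Bergh [TV] extended the result to algebras with separable semisimple quotient. Raedschelders and Stevenson [RS, Theorem 4.6] treated smooth proper connective DG-algebras over a perfect field. Orlov [O] introduced the ideals $J_\pm$ used below and proved that $K_0$ of a smooth finite-dimensional DG-algebra is free of finite rank.

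The only earlier proof of (G2) known to me is the one in [G]. It has three stages:

1. Replace $A$ by a model with $J=J_+$.
2. Compute $K_0(A^{op}\otimes A)$, using a generation theorem for perfect modules and a lifting argument for idempotents.
3. Deduce an isomorphism of motives by the argument of [RS].

For regular $A$, it first proves smoothness, using Orlov's Auslander construction and results of Bondal–Van den Bergh and Lunts–Schnürer.

### What is new

The proof of Theorem B(1) replaces all these steps by one identity, equation (1) below, which exhibits a left inverse of $U(p)$. The vertices supply a right inverse. The only quoted input beyond basic homological algebra is the action of bimodules on additive invariants, which [G] also uses. The Grothendieck group is computed as a consequence.

The refutation of (G1) also appears to be new, although its mechanism has precedents. Qi [Q] uses the ring $k[x,y]/(x^2,y^2)$, a retract of a cell module, Fitting's lemma and a trace to obtain unexpected Grothendieck classes for $p$-DG algebras in characteristic $p$. There $x$ and $y$ have equal positive degrees. Section 5 is the counterpart for ordinary $\mathbb Z$-graded DG-algebras over any field. For related failures of dévissage for coconnective rings, see Burklund and Levy [BL, §5.3].

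No result of [G] is used below.

## 2. Preliminaries

### 2.1. Additive invariants

An *additive invariant* is a functor $U$ from small DG-categories over $k$ to an additive category that inverts Morita equivalences and sends semi-orthogonal decompositions to direct sums. In particular, $U$ inverts quasi-isomorphisms of DG-algebras, and the coordinate projections identify $U(k^n)$ with $U(k)^{\oplus n}$.

We use the following standard formalism ([T1], [T2, Chapter 2]; it is recalled in [TV, §5]). Every DG $A$-$B$-bimodule $X$ that is perfect as a right $B$-module induces a morphism $\langle X\rangle\colon U(A)\to U(B)$, with these properties.

- **(U1)** The diagonal bimodule induces the identity: $\langle A\rangle=\mathrm{id}_{U(A)}$.
- **(U2)** If $0\to X'\to X\to X''\to0$ is an exact sequence of such bimodules, then $\langle X\rangle=\langle X'\rangle+\langle X''\rangle$.
- **(U3)** If ${}_fX$ is obtained by restricting the left action along a DG-algebra map $f\colon A'\to A$, then $\langle{}_fX\rangle=\langle X\rangle\circ U(f)$.

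For $U=K_0$, the map $\langle X\rangle$ is $[M]\mapsto[M\otimes_A^{\mathbb L}X]$, and all three properties are immediate.

### 2.2. DG-quivers with relations satisfy (H)

For such an algebra, $A/J\cong k^n$, so $J$ is the set of nilpotent elements. By finite-dimensionality, $J$ therefore contains every homogeneous element of nonzero degree. Hence $J$ is graded, and $A^0\to A/J$ is surjective with nilpotent kernel. Lift the standard idempotents of $k^n$ to orthogonal idempotents $e_i\in A^0$ with sum $1$. They satisfy $de_i=0$ by assumption.

### 2.3. Orlov's ideals

Assume (H). Then $J$ is graded, as in §2.2. Following [O], put
$$J_-=\{u\in J: du\in J\}\ \subseteq\ J\ \subseteq\ J_+=J+dJ .$$
For homogeneous $a\in A$ and $u\in J$, the Leibniz rule gives $d(au)\equiv\pm a\,du$ and $d(ua)\equiv(du)a$ modulo $J$. So $J_-$ and $J_+$ are DG-ideals. The ideal $J_-$ is nilpotent because $J$ is.

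The complex $J_+/J_-$ is acyclic. Indeed, suppose $u+dv$, with $u,v\in J$, is a cycle modulo $J_-$. Then $du\in J$, so $u\in J_-$ and $u+dv\equiv dv$. Hence $A/J_-\to A/J_+$ is a quasi-isomorphism.

Finally, $A/J_+$ is a quotient of $A/J=k^n$. Number the idempotents so that $e_i\in J_+$ exactly when $i>N$. Then $A/J_+=k^N$, concentrated in degree $0$.

## 3. Proof of Theorem B(1)

First, every finite-dimensional DG $A$-module $M$ is perfect. If $A$ is regular, this holds by definition. If $A$ is smooth, the diagonal bimodule lies in the thick subcategory generated by $A\otimes_kA$. Applying $M\otimes^{\mathbb L}_A-$ puts $M$ in the thick subcategory generated by the perfect module $M\otimes_kA$.

**$U(p)$ has a left inverse.** Let $q\colon A\to A/J_-$ be the projection, and filter the diagonal bimodule by the powers of $J_-$:
$$A=J_-^{\,0}\supseteq J_-\supseteq J_-^{\,2}\supseteq\dots\supseteq J_-^{\,\ell}=0 .$$
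All terms and subquotients are finite-dimensional, hence perfect as right $A$-modules. The layer $G_r=J_-^{\,r}/J_-^{\,r+1}$ is killed by $J_-$, so we may regard it as an $(A/J_-)$-$A$-bimodule. Applying (U1), (U2) and (U3) in turn gives
$$\mathrm{id}_{U(A)}=\langle A\rangle=\sum_{r=0}^{\ell-1}\langle{}_qG_r\rangle=\Big(\sum_{r=0}^{\ell-1}\langle G_r\rangle\Big)\circ U(q).\tag{1}$$
So $U(q)$ has a left inverse. Since $A/J_-\to A/J_+$ is a quasi-isomorphism, $U(p)$ has one too.

**$U(p)$ has a right inverse.** The closed idempotents $e_i$ define a DG-algebra map $\iota\colon k^n\to A$. The composite $p\iota\colon k^n\to k^N$ is a coordinate projection. So $U(p)U(\iota)$ is the coordinate projection $U(k)^{\oplus n}\to U(k)^{\oplus N}$, which has a right inverse.

Therefore $U(p)$ is an isomorphism onto $U(k^N)\cong U(k)^{\oplus N}$. ∎

## 4. Proof of Theorem B(2)

Put $P_i=e_iA$ for $i\le n$ and $S_j=e_j(A/J_+)$ for $j\le N$. As DG-modules,
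$$A=\bigoplus_{i\le n}P_i,\qquad A/J_+=\bigoplus_{j\le N}S_j,$$
and $\operatorname{Hom}_{D(A)}(P_i,M)=H^0(Me_i)$ for every module $M$.

*For $i>N$, the module $P_i$ is acyclic.* Write $e_i=u+dv$, with $u,v\in J$ of degrees $0$ and $-1$. Then $du=0$, and the class $[e_i]=[u]\in H^0(A)$ is both idempotent and nilpotent. It is therefore zero, and $H^*(P_i)=[e_i]H^*(A)=0$. (This observation also occurs in the proof of [G, Lemma 5.4].)

*The modules $P_1,\dots,P_N$ are nonzero and pairwise non-isomorphic in $D(A)$, and so are $S_1,\dots,S_N$.* This holds because $\operatorname{Hom}_{D(A)}(P_i,S_j)=S_je_i$ is $k$ for $i=j$ and $0$ otherwise.

*These modules have local endomorphism rings in $D(A)$.* Since $e_iAe_i=ke_i\oplus e_iJe_i$ and $de_i=0$, every element of $\operatorname{End}(P_i)=H^0(e_iAe_i)$ is a scalar plus a nilpotent. The non-invertible endomorphisms of $S_j$ are those acting as zero on $H^*(S_j)=k$, and these form an ideal.

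Idempotents split in $D(A)$, so the Krull–Schmidt theorem applies. Up to isomorphism, the indecomposable summands of $A$ are exactly $P_1,\dots,P_N$, and those of $A/J_+$ are exactly $S_1,\dots,S_N$. Thus $N_{proj}=N_{sim}=N$.

Finally, $K_0(p)$ sends $[P_1],\dots,[P_N]$ to the standard basis $[S_1],\dots,[S_N]$ of $K_0(k^N)$. ∎

## 5. Proof of Theorem A

The algebra $\Lambda$ is given by one vertex, two loops $x,y$, and the admissible ideal $(x^2,\,y^2,\,xy-yx)$. Its differential is zero, so it is a DG-quiver with relations. We have $\Lambda/J_+=k$, so $N_{proj}=N_{sim}=1$ by Theorem B(2).

As an ungraded ring, $\Lambda$ is commutative and local. Since $d_\Lambda=0$, the differential of a right DG-module is $\Lambda$-linear. We show that its trace defines a homomorphism on $K_0(\Lambda)$, and then construct perfect modules on which this trace is nonzero.

### Step 1. Perfect modules have finite free models

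Recall that a DG-module $P$ is *K-projective* if every morphism from $P$ to an acyclic module is null-homotopic. Morphisms out of $P$ in $D(\Lambda)$ are then homotopy classes of DG-module maps.

Let $\mathcal P$ be the class of K-projective DG-modules whose underlying ungraded module is free of finite rank. It contains $\Lambda$ and is closed under shifts and mapping cones. Since $\Lambda$ is local, it is also closed under direct summands of DG-modules.

We claim that every perfect module is isomorphic in $D(\Lambda)$ to a member of $\mathcal P$. It suffices to treat the image of an idempotent $\varepsilon\in\operatorname{End}_{D(\Lambda)}(P)$ with $P\in\mathcal P$.

Represent $\varepsilon$ by a DG-module map $g\colon P\to P$. Since $P$ is finite-dimensional, Fitting's lemma gives a decomposition of DG-modules
$$P=\operatorname{im}g^s\oplus\ker g^s\qquad(s\gg0).$$
The map $g$ is invertible on the first summand and nilpotent on the second. Both restrictions are idempotent in $D(\Lambda)$, so there they equal $1$ and $0$ respectively. The image of $\varepsilon$ is therefore $\operatorname{im}g^s\in\mathcal P$.

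### Step 2. The trace of the differential descends to $K_0$

For $P\in\mathcal P$, define
$$\tau(P)=\operatorname{tr}_\Lambda(d_P)\in\Lambda .$$
This is the ordinary trace of an endomorphism of a finite free module over a commutative ring, with no signs.

The cone of a map $g\colon P\to P'$ has differential $\begin{pmatrix}d_{P'}&g\\0&-d_P\end{pmatrix}$. Hence
$$\tau(\operatorname{Cone}g)=\tau(P')-\tau(P).\tag{2}$$

If $P\in\mathcal P$ is acyclic, then it is contractible, so $1=dh+hd$ for some $\Lambda$-linear $h$. It follows that $d=dhd$, and
$$\tau(P)=\operatorname{tr}(dhd)=\operatorname{tr}(hd^2)=0.\tag{3}$$

An isomorphism in $D(\Lambda)$ between members of $\mathcal P$ is represented by a map with acyclic cone. By (2) and (3), $\tau(P)$ thus depends only on the isomorphism class of $P$ in $D(\Lambda)$. By Step 1 and (2), $\tau$ is defined on all perfect modules and is additive on exact triangles. So it defines a homomorphism $K_0(\Lambda)\to(\Lambda,+)$.

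Let $t\colon K_0(\Lambda)\to(k,+)$ be the coefficient of $xy$ in $\tau$, with respect to the basis $1,x,y,xy$.

### Step 3. Perfect modules with nonzero trace

Fix $c\in k$ and put $z=cx$, so that $z^2=0$. Let $M_c$ be free on one generator $m$ of degree $0$, with
$$dm=m\,zy .$$

We show that $M_c$ is perfect. Let $F$ be free on generators $f_1,f_2$ of degree $0$ and $f_3,f_4$ of degree $-1$, with
$$df_1=0,\qquad df_2=f_1y,\qquad df_3=f_1z,\qquad df_4=f_1-f_2z+f_3y .$$
Then $d^2=0$. The only case to check is $d^2f_4=-f_1yz+f_1zy=0$. Each $df_j$ involves only earlier generators, so $F$ is an iterated cone of shifts of $\Lambda$. Hence $F$ is perfect and belongs to $\mathcal P$.

Define $\Lambda$-linear maps $\sigma\colon M_c\to F$ and $\pi\colon F\to M_c$ of degree $0$ by
$$\sigma(m)=f_2-f_4y,\qquad \pi(f_1)=mz,\quad \pi(f_2)=m,\quad \pi(f_3)=\pi(f_4)=0 .$$
The map $\sigma$ commutes with the differentials because $y^2=0$:
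$$d\sigma(m)=f_1y-(f_1-f_2z+f_3y)y=f_2zy=(f_2-f_4y)zy=\sigma(dm).$$
The map $\pi$ commutes with the differentials because $z^2=0$:
$$\begin{aligned}
\pi(df_1)&=0=mz^2y=d\pi(f_1), &\qquad \pi(df_2)&=mzy=d\pi(f_2),\\
\pi(df_3)&=mz^2=0=d\pi(f_3), & \pi(df_4)&=mz-mz=0=d\pi(f_4).
\end{aligned}$$
Since $\pi\sigma=\mathrm{id}$, the DG-module $M_c$ is a direct summand of $F$. So $M_c$ is perfect and belongs to $\mathcal P$.

### Step 4. Conclusion

We have $\tau(M_c)=cxy$. Since $M_c$ is K-projective, $M_c\otimes^{\mathbb L}_\Lambda k=M_c\otimes_\Lambda k=k$. Therefore the homomorphism
$$(K_0(p),t)\colon K_0(\Lambda)\longrightarrow\mathbb Z\oplus k$$
sends $[M_c]$ to $(1,c)$ for every $c\in k$. These elements generate $\mathbb Z\oplus k$, so the homomorphism is surjective and $K_0(\Lambda)$ is not cyclic. The class $[M_1]-[M_0]$ is a nonzero element of the kernel of $K_0(p)$. ∎

## 6. Remarks

**6.1. Where the argument for (G1) fails.** Lemma 3.2 of [G] claims that every perfect module is quasi-isomorphic to one with a finite filtration whose layers are finite sums of shifts of summands of $A$. Its proof assumes that a direct summand of a finite semi-free module is generated by idempotent multiples of some of the given basis elements. This holds only up to an isomorphism of graded modules, which need not respect the differential. The summand $(f_2-f_4y)\Lambda\subset F$ shows the problem.

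The statement of that lemma also fails. Over $\Lambda$, the homomorphism $\tau$ vanishes on every module with such a filtration, whereas $\tau(M_1)=xy\neq0$. The same example contradicts Theorem 3.4 and Corollaries 4.5 and 5.2 of [G]. The proof of (G2) in [G] does not use the lemma.

**6.2. Degree ranges in which (G1) holds.** By Theorem B(2), (G1) holds for $A$ exactly when the classes $[P_i]$ generate $K_0(A)$. This is known in two cases that need no smoothness.

- Suppose $J$ lies in degrees $\le0$. Then $A$ is a silting object of $\operatorname{per}A$, and its indecomposable summands form a basis of $K_0(A)$ [AI, Theorem 2.27].
- Suppose $J$ lies in degrees $\ge1$. Then $A$ is non-negatively graded, $A^0$ is semisimple and $dA^0=0$. By Schnürer's theorem [S], every perfect module is quasi-isomorphic to a finite iterated extension of shifts of the $P_i$.

Every interval of degrees not covered by these cases contains both $0$ and $1$, and the radical of $\Lambda$ lies in those two degrees. So neither range can be enlarged.

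**6.3. The hypothesis on idempotents.** Condition (H) is strictly weaker than being a DG-quiver with relations. Take two vertices and two arrows $a,b\in e_1Ae_2$, with $|a|=0$, $|b|=1$, $da=b$ and $de_i=0$. Then (H) holds, but the idempotent $e_1+a$ is not closed.

Some hypothesis on idempotents is needed. Take two vertices and one arrow $a\in e_1Ae_2$ of degree $1$, with $de_1=a=-de_2$. This DG-algebra is quasi-isomorphic to $k$, hence smooth, but $A/J_+=k^2$.

## References

[AI] T. Aihara and O. Iyama, *Silting mutation in triangulated categories*, J. Lond. Math. Soc. 85 (2012), 633–668.

[BL] R. Burklund and I. Levy, *On the K-theory of regular coconnective rings*, arXiv:2112.14723.

[G] I. Goodbody, *Additive invariants of finite-dimensional DG-algebras*, arXiv:2610.26302 (October 2026).

[K] B. Keller, *Invariance and localization for cyclic homology of DG algebras*, J. Pure Appl. Algebra 123 (1998), 223–273.

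[O] D. Orlov, *Finite-dimensional differential graded algebras and their geometric realizations*, Adv. Math. 366 (2020), 107096.

[Q] Y. Qi, *Stable cellularity in hopfological algebra*, arXiv:2609.28295 (September 2026).

[RS] T. Raedschelders and G. Stevenson, *Proper connective differential graded algebras and their geometric realizations*, Eur. J. Math. 8 (2022), 574–598.

[S] O. M. Schnürer, *Perfect derived categories of positively graded DG algebras*, Appl. Categ. Structures 19 (2011), 757–782.

[T1] G. Tabuada, *Invariants additifs de dg-catégories*, Int. Math. Res. Not. 2005, no. 53, 3309–3339.

[T2] G. Tabuada, *Noncommutative Motives*, University Lecture Series 63, Amer. Math. Soc., 2015.

[TV] G. Tabuada and M. Van den Bergh, *Noncommutative motives of Azumaya algebras*, J. Inst. Math. Jussieu 14 (2015), 379–403; arXiv:1307.7946.
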